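\documentclass[aps,prc,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Relativistic self-similar elliptic flows:\\
observables, initial conditions and the equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact, accelerating solutions of relativistic hydrodynamics in 1+3
dimensions are constructed, in which an elliptic pressure profile drives a
direction-dependent Hubble flow. The temperature is homogeneous on light
fronts, $p=nT$, and the energy per particle is an arbitrary causal function
of the temperature. The spectrum, all flow harmonics and the transverse HBT
radii are obtained in closed form at all momenta. For expansion from rest,
one particle species determines the initial conditions if the equation of
state is known, and an energy scan at fixed initial area determines the
equation of state as well. A second family adds pressure-driven elliptic
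expansion to the Bjorken and Hubble flows. The solutions are unbounded along
one light-like direction.
\end{abstract}
\maketitle

{\it Introduction} --- Elliptic flow is the response of a fluid to an
anisotropic pressure gradient, and in high-energy collisions this response
is relativistic. Its exact description has so far been non-relativistic.
Cs\"org\H{o}, Akkelin, Hama, Luk\'acs and Sinyukov~\cite{source} followed a
Gaussian ellipsoid with $p=nT$, $\epsilon=\kappa(T)nT$ from its initial
state to the spectra, flow coefficients and HBT radii. They showed that
these observables fix the initial state once $\kappa(T)$ is known. Their
formulas require $k_t\ll m$ and mid-rapidity.

In this Letter we carry out the same program in relativistic hydrodynamics,
for the same class of equations of state (EoS) and with no restriction on
velocities or momenta. We also show how to measure $\kappa(T)$ instead of
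assuming it. The essential step is to impose self-similarity on light fronts
$t+r_z={\rm const}$. Initial data on such a front idealize a long target
swept by an ultrarelativistic projectile, as in the fragmentation
region~\cite{akm}.

{\it Relativistic self-similar elliptic solutions} --- Gas clouds with
linear velocity fields go back to refs.~\cite{ovs,dyson} and were applied to
fireballs in refs.~\cite{ellsol,source}. Rotation and several hadronic
components were added later~\cite{cnb,nc,ck}, still non-relativistically.
The familiar accelerating relativistic solutions have planar, axial or
spherical symmetry~\cite{khal,ncc,gubser,hnx}, or use the stiff EoS
$p=\epsilon$~\cite{ncc,bz}. The ellipsoidal ones have either an isotropic,
accelerationless Hubble flow~\cite{cchk,cnl} or a constant
pressure~\cite{sk}. Pressure-driven elliptic flow has been obtained in
quasi-stationary or perturbative approximations~\cite{ps,gy,hx}, and the
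recent study~\cite{cnsb} describes a realistic, accelerating, fully
three-dimensional solution as still missing. We know of no earlier exact
relativistic solution with sound speed below that of light in which an
elliptic profile, initially at rest, generates elliptic flow.

Our starting point is the light-cone reduction of Rangamani, Ross, Son and
Thompson~\cite{rrst}. It identifies barotropic relativistic flows that are
invariant along a null direction with non-relativistic flows in two space
dimensions. The solutions below include the image of the planar Gaussian
cloud under this map. They also cover non-barotropic EoS and flows without
the null symmetry, so we verify them directly.

We take the EoS of ref.~\cite{source} with the rest energy restored,
\begin{equation}
p=nT,\quad \epsilon=n\,e(T),\quad e=m_0+\kappa(T)T. \label{eos}
\end{equation}
This class contains the relativistic Boltzmann gas and any mixture of such
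gases with frozen composition. Let $e(T)$ be smooth and positive, let
$h=e+T$ be the enthalpy per particle, and let $c_V=de/dT>0$. We assume only
that the adiabatic sound speed is causal,
\begin{equation}
c_s^2=\frac{T(c_V+1)}{h\,c_V}<1 . \label{cs}
\end{equation}
With signature $(+,-,-,-)$ and $D=u^\mu\partial_\mu$, the conservation laws
read
\begin{align}
Dn+n\,\partial_\mu u^\mu&=0, \label{cont}\\
n\,D(hu_\mu)&=\partial_\mu p . \label{euler}
\end{align}
Contraction of eq.~(\ref{euler}) with $u^\mu$ gives
\begin{equation}
c_V\,DT/T=Dn/n . \label{adia}
\end{equation}

The equal-time ansatz of ref.~\cite{source} cannot accelerate in this
theory. Indeed, take $T=T(t)$ and a three-velocity $v_i=r_i\dot X_i/X_i$,
whose acceleration is $a_i=r_i\ddot X_i/X_i$. Eqs.~(\ref{cont})
and~(\ref{adia}) give
$\nabla\cdot{\bf v}+\gamma^2\,{\bf v}\cdot{\bf a}=-c_V\dot T/T$.
Hence $\gamma^2\,{\bf v}\cdot{\bf a}$ is independent of position. It
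vanishes at the origin, so every $\dot X_i^2$ is constant.

We therefore use the coordinates
\begin{equation}
x^+=t+r_z,\quad x^-=\tfrac12(t-r_z),\quad {\bf r}=(r_x,r_y),
\end{equation}
in which $a\cdot b=a^+b^-+a^-b^+-{\bf a}\cdot{\bf b}$. From now on bold
symbols are transverse vectors. Note that $u_-=u^+>0$, so the $\mu=+$
component of eq.~(\ref{euler}) follows from the other three and
eq.~(\ref{adia}). The solution is
\begin{align}
u^+&=Z,\quad {\bf u}=H{\bf r},\quad u^-=\frac{1+{\bf u}^2}{2Z},\label{u}\\
n&=Ne^{-\Psi},\quad
\Psi=\tfrac12\,{\bf r}\cdot Q{\bf r}+\alpha(x^--\zeta). \label{n}
\end{align}
Here $\alpha$ is a constant. The quantities $T,N,Z,\zeta$ and the
$2\times2$ matrices $H$ and $Q=Q^{\rm T}$ depend on $x^+$ only. We
parameterize $x^+$ by the proper time $\tau$ on the axis, $dx^+=Z\,d\tau$,
and a dot now means $d/d\tau$. The evolution equations are
\begin{align}
\frac{d}{d\tau}(hH)+hH^2&=TQ, \label{H}\\
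\dot Q+QH+H^{\rm T}Q&=-\frac{\alpha}{Z}H^{\rm T}H, \label{Q}\\
\frac{d}{d\tau}(hZ)&=-\alpha T,\qquad \dot\zeta=\frac1{2Z}, \label{Z}\\
c_V\frac{\dot T}{T}=\frac{\dot N}{N}&=-\frac{\dot Z}{Z}-{\rm tr}\,H .
\label{T}
\end{align}

To verify this, write
$D=\partial_\tau+u^-\partial_-+(H{\bf r})\cdot\nabla$. Then
\begin{align*}
D\Psi={}&\tfrac12\,{\bf r}\cdot\Big(\dot Q+QH+H^{\rm T}Q
 +\frac{\alpha}{Z}H^{\rm T}H\Big){\bf r}\\
&+\alpha\Big(\frac1{2Z}-\dot\zeta\Big)=0 ,
\end{align*}
so $Dn/n=\dot N/N$. Since $\partial_\mu u^\mu=\dot Z/Z+{\rm tr}\,H$,
eqs.~(\ref{cont}) and~(\ref{adia}) reduce to eq.~(\ref{T}). The pressure
gradients are $\partial_-p=-\alpha nT$ and $\nabla p=-nTQ{\bf r}$. The
$\mu=-$ component of eq.~(\ref{euler}) is therefore the first of
eqs.~(\ref{Z}). The transverse components are $D(hH{\bf r})=TQ{\bf r}$,
which is eq.~(\ref{H}). All five conservation laws are thus satisfied.

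Eliminating $\dot Z$ gives
\begin{equation}
(1-c_s^2)\,c_V\frac{\dot T}{T}=\frac{\alpha T}{hZ}-{\rm tr}\,H . \label{Tdot}
\end{equation}
By eq.~(\ref{cs}) the system is regular, and it has a unique local solution
for any initial $H$, $Q$, $\zeta$ and positive $T$, $N$, $Z$. The
antisymmetric part of $H$ describes rotation about the beam, and $\alpha$ a
longitudinal pressure gradient.

The simplest case is $\alpha=0$, $Q={\rm diag}(X^{-2},Y^{-2})$,
$H={\rm diag}(\dot X/X,\dot Y/Y)$. With $V=XYZ$ it reads
\begin{align}
&n=n_0\frac{V_0}{V}\exp\Big(-\frac{r_x^2}{2X^2}-\frac{r_y^2}{2Y^2}\Big),
\label{gauss}\\
&X\frac{d}{d\tau}(h\dot X)=Y\frac{d}{d\tau}(h\dot Y)=T, \label{XY}\\
&hZ={\rm const},\qquad c_V\dot T/T=-\dot V/V. \label{hZ}
\end{align}
For $h\to m_0$, eq.~(\ref{XY}) becomes the transverse law
$\ddot XX=\ddot YY=T/m_0$ of ref.~\cite{source}. The third scale $Z$ is not
a width here: $\ln Z$ is the longitudinal rapidity of the fluid on the axis.

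{\it Expansion from rest} --- Let $\dot X=\dot Y=0$ and $T=T_0$ at $\tau=0$
in eqs.~(\ref{XY},\ref{hZ}). For $Z_0=1$ the whole fluid is then at rest on
the initial front. Put $A=XY$, $P_x=h\dot X$ and $P_y=h\dot Y$. There are
two integrals of motion,
\begin{align}
\ln\frac{A}{A_0}&=\int_T^{T_0}(1-c_s^2)\,c_V\,\frac{dT'}{T'}, \label{area}\\
W&\equiv P_x^2+P_y^2+e^2-T^2=e_0^2-T_0^2 . \label{W}
\end{align}
The first is the integral of eq.~(\ref{Tdot}). The second follows from
$d(P_x^2+P_y^2)=2hT\,d\ln A$, eq.~(\ref{area}) and the identity
\begin{equation}
\frac{d}{dT}(e^2-T^2)=2h\,c_V(1-c_s^2)>0 . \label{mono}
\end{equation}

The flow reaches any temperature $0<T_f<T_0$ in a finite time. Since
$\dot P_x=T/X$ and $\dot P_y=T/Y$ are positive, $X$ and $Y$ grow and $T$
falls. While $T\ge T_f$, eq.~(\ref{area}) bounds $X$ and $Y$, and
eq.~(\ref{W}) bounds $P_x$ and $P_y$, so the solution stays regular. On the
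same interval $\dot P_x$ has a positive lower bound, so the interval is
finite.

For $X_0<Y_0$, every causal EoS~(\ref{eos}) and all $\tau>0$ one has
\begin{equation}
1<\dot X/\dot Y<Y_0/X_0 . \label{bound}
\end{equation}
To show this, let $\ell=\ln(X/X_0)-\ln(Y/Y_0)$. Eq.~(\ref{XY}) and a
partial integration give
\begin{equation}
P_x^2-P_y^2=2hT\ell-2\int_0^\tau \ell\,\frac{d(hT)}{d\tau'}\,d\tau' .
\end{equation}
At first $\ell>0$, because $\ell(0)=\dot\ell(0)=0$ and
$\ddot\ell(0)=(X_0^{-2}-Y_0^{-2})T_0/h_0>0$. The product $hT$ decreases
with time, so $\dot X>\dot Y>0$ for as long as $\ell$ has stayed positive.
But then $X/X_0-Y/Y_0$ increases, and $\ell$ cannot return to zero. This
proves the lower bound. Finally, $\ell>0$ means $X_0\dot P_x<Y_0\dot P_y$,
whose integral is the upper bound.

{\it Solutions with Bjorken-type longitudinal flow} --- A second family
exists for $\epsilon=\kappa p$ with constant $\kappa>1$, which includes
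conformal matter. In terms of $\vartheta=p^{1/(\kappa+1)}$, energy-momentum
conservation reads
\begin{equation}
\partial_\mu(\vartheta^\kappa u^\mu)=0,\qquad
D(\vartheta u_\mu)=\partial_\mu\vartheta . \label{baro}
\end{equation}
The contraction of the second equation with $u^\mu$ is an identity, so its
$\mu=+$ component is again redundant.

In this section a prime means $d/dx^+$, and $\beta$, $c$ are constants. Let
three positive scales $G,X,Y$ with $G'>0$ obey
\begin{align}
XX''=YY''&=c\,(G^{2\beta})', \label{II1}\\
XY\,G^{1-2\beta\kappa}\,(G')^{(\kappa-1)/2}&={\rm const}. \label{II2}
\end{align}
Define $g_x=(XX'-c\,G^{2\beta})/(2X^2)$, and $g_y$ likewise with $Y$. Then
\begin{align}
\chi&=(x^--g_xr_x^2-g_yr_y^2)/G,\\
u^+&=\frac{1}{\sqrt{2G'\chi}},\quad
{\bf u}=u^+\Big(\frac{X'}{X}r_x,\frac{Y'}{Y}r_y\Big),\\
\vartheta&=\vartheta_0\sqrt{G'}\,G^{-2\beta}\chi^{-\beta}
\end{align}
solve eqs.~(\ref{baro}) in the region $\chi>0$.

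To check this, put $\xi_x=r_x/X$ and $\xi_y=r_y/Y$. Eq.~(\ref{II1}) implies
$(g_xX^2)'=X'^2/2$. At fixed $\chi,\xi_x,\xi_y$ we therefore have
\[
\frac{dx^-}{dx^+}=G'\chi+\tfrac12(X'^2\xi_x^2+Y'^2\xi_y^2)=\frac{u^-}{u^+},
\]
so these three variables label the flow lines. The Jacobian from them to
$(x^-,{\bf r})$ is $GXY$. The first of eqs.~(\ref{baro}) thus says that
$\vartheta^\kappa u^+GXY$ is constant along the flow, which is
eq.~(\ref{II2}). Using
$\vartheta u^+\propto G^{-2\beta}\chi^{-\beta-1/2}$ we find
\begin{align*}
D(\vartheta u^+)&=-2\beta\frac{G'}{G}\,\vartheta\,(u^+)^2
 =-\frac{\beta\vartheta}{G\chi}=\partial_-\vartheta,\\
D(\vartheta u^x)&=\vartheta\,(u^+)^2\xi_x\Big(X''-2\beta\frac{G'}{G}X'\Big)\\
 &=-\frac{2\beta\vartheta g_xr_x}{G\chi}
 =-\frac{\partial\vartheta}{\partial r_x},
\end{align*}
and the same in $r_y$. This completes the check.

The choice $c=0$, $X=Y=1$, $G=x^+$, $\beta=1/(2\kappa)$ is the Hwa--Bjorken
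flow~\cite{bj}. The choice $c=0$, $X=Y=G=x^+$, $\beta=3/(2\kappa)$ is the
Hubble flow. If $c,\beta>0$ and $X'=Y'=0$ initially, then $g_x,g_y<0$ on
the initial front. The pressure falls off transversely with elliptic isobars
and accelerates the fluid outwards, while the longitudinal flow keeps its
Bjorken-type dependence on $\chi$.

As in refs.~\cite{cchk,cnsb}, one may add a conserved density
$n=\vartheta^\kappa\nu(\chi,\xi_x,\xi_y)$ with any $\nu>0$, and set $T=p/n$.
The ellipsoidal Hubble solutions of ref.~\cite{cchk} with $m_0=0$ are then
special cases.

{\it Observables from the solutions} --- We return to
eqs.~(\ref{u}-\ref{T}), with $Q$ positive definite at freeze-out. The
isotherm $T=T_f$ is a light front. Its Cooper--Frye~\cite{cf} measure is
$k^+dx^-d^2r$, which is positive for every momentum. A species of mass $m$,
carrying a fixed fraction of $n$ and obeying Boltzmann statistics, has the
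emission function
\begin{equation}
S\propto k^+\,n\,\exp(-k\cdot u/T_f). \label{S}
\end{equation}
On the mass shell $k^-=(m^2+{\bf k}^2)/(2k^+)$, and eq.~(\ref{u}) gives the
identity
\begin{align}
k\cdot u&=\frac12\Big(M+\frac{m^2}{M}\Big)
 +\frac{({\bf k}-M{\bf u})^2}{2M}, \label{ku}\\
M&=k^+/Z_f=m_t\,e^{\,y-y_f},\qquad y_f=\ln Z_f .
\end{align}
Here $m_t=\sqrt{m^2+k_t^2}$, $k_t=|{\bf k}|$ and $y$ is the rapidity. The
relativistic source is therefore exactly Gaussian in ${\bf r}$. Its
dependence on $x^-$ is the common factor $e^{-\alpha x^-}$, so every finite
segment in $x^-$ emits the same momentum distribution. Below, $H$ and $Q$
are taken at freeze-out.

{\it Single-particle spectrum} --- The ${\bf r}$ integral of eq.~(\ref{S})
convolves the thermal Gaussian, of covariance $MT_f$, with the distribution
of $MH{\bf r}$, of covariance $M^2HQ^{-1}H^{\rm T}$. The result is
\begin{align}
E\frac{dN}{d^3k\,dx^-}&\propto\frac{M}{\sqrt{\det{\cal T}}}
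 \exp\Big[-\frac{M^2+m^2}{2MT_f}
 -\frac{{\bf k}\cdot{\cal T}^{-1}{\bf k}}{2M}\Big], \label{spec}\\
{\cal T}&=T_f\,\mathbf{1}+M\,HQ^{-1}H^{\rm T}.
\end{align}
For the solution~(\ref{gauss}) the slope matrix ${\cal T}$ is diagonal, with
\begin{equation}
T_x=T_f+M\dot X_f^2,\qquad T_y=T_f+M\dot Y_f^2 . \label{slopes}
\end{equation}

At fixed $y$ and $k_t$, the mass $M$ does not depend on the azimuth $\phi$.
The spectrum is then proportional to $e^{w\cos2\phi}$, and the flow
coefficients $v_n=\langle\cos n\phi\rangle$ are ratios of modified Bessel
functions,
\begin{equation}
v_{2n}=\frac{I_n(w)}{I_0(w)},\qquad
w=\frac{k_t^2}{4M}\Big(\frac1{T_y}-\frac1{T_x}\Big). \label{v2}
\end{equation}
By eq.~(\ref{bound}), expansion from rest with $X_0<Y_0$ gives $v_2>0$ for
every $k_t>0$, rapidity, mass and freeze-out temperature.

A tilted solution follows from the Lorentz transformation
${\bf r}\to{\bf r}+{\bf b}\,x^+$,
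$x^-\to x^-+{\bf b}\cdot{\bf r}+{\bf b}^2x^+/2$, which preserves $x^+$.
For ${\bf b}=(\tan\theta,0)$ the axis becomes $r_x=(t+r_z)\tan\theta$. It is
inclined by $\theta$ and, unlike the axis in ref.~\cite{source}, it also
drifts sideways. In eq.~(\ref{spec}), ${\bf k}$ is replaced by
${\bf k}-{\bf b}\,k^+$. The angular factor becomes
$e^{v\cos\phi+w\cos2\phi}$, with $v=k_tZ_f\tan\theta/T_x$. Multiplying the
Fourier series of the two exponentials gives all harmonics,
\begin{equation}
v_n=\frac{\sum_{j\in\mathbb Z}I_j(w)\,I_{n-2j}(v)}
         {\sum_{j\in\mathbb Z}I_j(w)\,I_{2j}(v)} . \label{vn}
\end{equation}
For $|v|\ll1$ this has the form found in ref.~\cite{source} for the
directed, elliptic and third flows.

{\it Two-particle correlations} --- We use the standard smoothness
approximation $C=1+\lambda\,|\tilde S(q,K)/\tilde S(0,K)|^2$. Here
$\tilde S$ is the Fourier transform of eq.~(\ref{S}), $q$ is the relative
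momentum, $K$ is the on-shell mean momentum and $\lambda$ is the intercept.
On the freeze-out front $q\cdot x=q^+x^--{\bf q}\cdot{\bf r}+{\rm const}$,
so the transform factorizes:
\begin{align}
C&=1+\lambda\,|F(q^+)|^2\exp(-{\bf q}\cdot R^2{\bf q}),\\
R^{-2}&=Q+\frac{M}{T_f}H^{\rm T}H,\qquad M=K^+/Z_f .
\end{align}
The function $F$ is the normalized Fourier transform of $e^{-\alpha x^-}$
over the emitting segment. Pairs with $q^+=q^0+q_z=0$ have $F=1$ and are
insensitive to the choice of segment. For the solution~(\ref{gauss}),
\begin{equation}
R_x^2=X_f^2\,T_f/T_x,\qquad R_y^2=Y_f^2\,T_f/T_y . \label{radii}
\end{equation}
At $q^+=0$ the side and out radii are
$R_{\rm s}^2=R_x^2\sin^2\phi+R_y^2\cos^2\phi$ and
$R_{\rm o}^2=R_x^2\cos^2\phi+R_y^2\sin^2\phi$.

At $y=y_f$, eqs.~(\ref{slopes}), (\ref{v2}) and~(\ref{radii}) are the
non-relativistic expressions with $m$ replaced by $m_t$. This replacement is
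known from saddle-point estimates in the Buda--Lund model~\cite{bl} and is
used as an approximate relativistic extension~\cite{nc}. For the present
flows it involves no saddle-point or small-velocity expansion.

{\it Initial conditions and the equation of state} --- Consider the untilted
expansion from rest. At fixed $k^+$ the spectrum~(\ref{spec}) is Gaussian in
${\bf k}$, with
\begin{equation}
\langle k_x^2\rangle=\frac{T_f}{Z_f}\,k^+
 +\Big(\frac{\dot X_f}{Z_f}\Big)^2(k^+)^2 ,
\end{equation}
and similarly for $k_y$. These widths give $T_f/Z_f$, $\dot X_f/Z_f$ and
$\dot Y_f/Z_f$. The spectrum at ${\bf k}=0$, multiplied by
$\sqrt{\langle k_x^2\rangle\langle k_y^2\rangle}/(k^+)^2$, is proportional to
\[
\exp\Big(-\frac{k^+}{2Z_fT_f}-\frac{m^2Z_f}{2T_fk^+}\Big),
\]
which gives $Z_fT_f$. The radii~(\ref{radii}) then give $X_f$ and $Y_f$.
Thus a single species determines $T_f$, $Z_f$, $X_f$, $Y_f$, $\dot X_f$ and
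$\dot Y_f$.

If the EoS is known, eqs.~(\ref{XY},\ref{hZ}) can be integrated backwards.
Since $P_x$ increases strictly, it vanishes only once. This fixes the
initial front and the initial state on it. The initial temperature needs no
integration, as by eq.~(\ref{mono}) it is the only root of
\begin{equation}
e_0^2-T_0^2=W=h_f^2(\dot X_f^2+\dot Y_f^2)+e_f^2-T_f^2 . \label{Wf}
\end{equation}
Independently of the EoS, eq.~(\ref{bound}) gives
$Y_0/X_0>\dot X_f/\dot Y_f$ when $X_0<Y_0$.

Now let the EoS be unknown above $T_f$, with $e_f$ and $h_f$ given by the
emitted gas. Then $W$ and $A_f=X_fY_f$ are still measurable. Vary $T_0$ over
an interval, as in an energy scan, at fixed EoS, $T_f$ and initial area
$A_0$. The value of $A_0$ need not be known. Eqs.~(\ref{area})
and~(\ref{mono}) give
\[
\frac{d\ln A_f}{dT_0}=\frac{(1-c_s^2)c_V}{T_0},\qquad
\frac{dW}{dT_0}=2h_0(1-c_s^2)c_V ,
\]
with $c_s$ and $c_V$ taken at $T_0$. The measurable slope
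$B=dW/d\ln A_f$ therefore equals $2h_0T_0$. Since
$W=e_0^2-T_0^2=h_0^2-2h_0T_0$, we obtain
\begin{equation}
h(T_0)=\sqrt{W+B},\qquad T_0=\frac{B}{2\sqrt{W+B}} . \label{scan}
\end{equation}
These formulas give the initial temperature at each energy, and
$\kappa(T)T+m_0=h(T)-T$ over the scanned range. If the scan extends down to
$T_f$, backward integration supplies the remaining initial conditions.
Reading the EoS from a scan is an idea of Van Hove~\cite{vh}, and
eq.~(\ref{scan}) realizes it exactly for these flows.

As a check, a massless gas with $\kappa=3$ has $W=8T_0^2$ and
$A_f\propto T_0^2$. Then $B=8T_0^2$, and eq.~(\ref{scan}) returns $h=4T_0$.

{\it Summary} --- We have found exact relativistic flows in which an
elliptic pressure profile produces elliptic flow, for every causal EoS of the
form~(\ref{eos}). Their spectra, harmonics and transverse radii keep the
simple form of ref.~\cite{source} at all momenta, with the mass replaced by
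$m_te^{\,y-y_f}$. For expansion from rest, {\it both the initial conditions
and the equation of state follow from final-state observables} measured
along an energy scan. For constant $\kappa$, a second family combines
elliptic acceleration with Bjorken-type longitudinal expansion.

The light-front construction has a cost. The solutions are unbounded along
$x^-$ and in general have no forward-backward symmetry. They generalize the
transverse dynamics of ref.~\cite{source}, but not its finite longitudinal
width. They can serve as idealizations of the fragmentation region and as
tests of three-dimensional codes, and we have not compared them with data.
An exact accelerating relativistic ellipsoid that is finite in all three
directions, with $c_s<1$, remains to be found.

\end{document}
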